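\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The boundary case of the $J$-flow on surfaces]{The $J$-flow on K\"ahler surfaces: a direct proof in the boundary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang, Lai, Song and Weinkove on the convergence of the $J$-flow on a K\"ahler surface in the semipositive boundary case. Both the $C^0$ estimate and the continuity of the limit follow from one second order estimate and the mean value inequality. No auxiliary equation is solved: we use neither Yau's theorem nor an estimate of Ko{\l}odziej type.
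\end{abstract}
\maketitle

\section{Introduction}

The $J$-flow of Donaldson \cite{Do} and Chen \cite{Ch1} deforms a K\"ahler metric so as to make the trace of a second, fixed, metric constant. Let $X$ be a compact complex surface with K\"ahler metrics $\omega$ and $\chi$. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and let $\mathcal P_\chi$ be the set of smooth $\varphi$ with $\chi_\varphi:=\chi+dd^c\varphi>0$. The flow is
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=c-\frac{2\chi_\varphi\wedge\omega}{\chi_\varphi^2},\qquad \varphi(0)=\varphi_0\in\mathcal P_\chi,\qquad c=\frac{2[\chi]\cdot[\omega]}{[\chi]^2}.
\end{equation}
It has a smooth solution in $\mathcal P_\chi$ for all $t\ge0$ \cite{Ch2}. Its stationary points $v$ satisfy
\begin{equation}\label{crit}
c\chi_v^2=2\chi_v\wedge\omega,\qquad\text{or equivalently}\qquad (c\chi_v-\omega)^2=\omega^2,
\end{equation}
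the second form being due to Chen \cite{Ch1}. By a \emph{solution} of (\ref{crit}) we mean a pluripotential solution of this Monge-Amp\`ere equation: a bounded quasi-plurisubharmonic $v$ with $c\chi_v-\omega\ge0$ for which (\ref{crit}) holds in the sense of Bedford and Taylor. This is the notion for which uniqueness is obtained in \cite[Section 2]{FLSW}; see also Remark \ref{branch}.

Weinkove \cite{W1,W2} proved that the flow converges smoothly when $[c\chi-\omega]$ is K\"ahler. Without this assumption, Song and Weinkove \cite{SW} obtained estimates away from a divisor. Fang, Lai, Song and Weinkove \cite{FLSW} then treated the case $[c\chi-\omega]\ge0$, in which the class contains a smooth semipositive form. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Main Theorem]\label{main}
Suppose that $[c\chi-\omega]\ge0$. Then only finitely many irreducible curves $C_i$ satisfy $[c\chi-\omega]\cdot C_i=0$, and they have negative self-intersection. For every $\varphi_0\in\mathcal P_\chi$ the flow (\ref{flow}) converges in $C^\infty_{\mathrm{loc}}(X\setminus\bigcup C_i)$ to a solution $\varphi_\infty$ of (\ref{crit}) which is continuous on $X$ and smooth on $X\setminus\bigcup C_i$. Every continuous, or merely bounded, solution of (\ref{crit}) differs from $\varphi_\infty$ by a constant.
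\end{thm}

The proof in \cite{FLSW} first solves (\ref{crit}), by Yau's theorem \cite{Y} and the degenerate form \cite{EGZ1,Z} of Ko{\l}odziej's estimate \cite{K}. It shows that the solution is smooth off the curves, or is a viscosity solution, and compares it with the flow to get a $C^0$ bound. It then applies the estimates of \cite{SW} and a capacity argument. Guo, Song and Sturm \cite{GSS} have recently found a short proof of Ko{\l}odziej's estimate, which still relies on Yau's theorem.

The continuity of $\varphi_\infty$ is quoted in \cite{FLSW} from \cite{EGZ2}, but the later erratum \cite{EGZ3} recovers continuity only on the ample locus. Across the curves it has now been proved, for all $L^p$ densities with $p>1$, by Dang, Zhang and Zhou \cite{DZZ}; see also \cite{GGZ,Q}. They use a resolution of the curves, Grauert's contraction theorem, the Forn{\ae}ss-Narasimhan extension theorem and auxiliary Monge-Amp\`ere equations.

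Other boundary cases of the flow are studied in \cite{To,Su,Mu,L1,L2}. Closest to our $C^0$ estimate is that of Fu and Zhang \cite{FZ} in dimensions $n\ge3$. They too obtain a global bound from a logarithmic barrier, but they do so for a family of approximating elliptic equations and then pass to the flow.

We work with the flow alone. Since the class is semipositive, the logarithmic barrier $\rho$ of \cite{SW} may be replaced by $\ve\rho$ for any $\ve\in(0,1]$, at the cost of a factor $1/\ve$ in the second order estimate. The mean value inequality on a ball of radius comparable to $\ve$ then shows that $\min(\varphi-\ve\rho)$ drops by at most $C\sqrt\ve$ when $\ve$ is halved. Summing a geometric series gives the $C^0$ estimate. The same second order estimate shows that the Laplacian of the limit blows up at most polynomially along the curves, and a comparison of averages over three balls turns this into continuity.

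The idea of deducing a zero order estimate from a second order one is Weinkove's \cite{W1}; see also \cite{SW,TW}. Those papers use Moser iteration, and in our setting \cite{SW} gives $\varphi\ge\rho-C$. Lemma \ref{second} below is \cite[Lemma 3.1]{SW}, reproved with the dependence on $\ve$ made explicit. The uniqueness argument is Calabi's (compare \cite{Bl}), and the proof that $\dot\varphi\to0$ is that of \cite{FLSW}. The new steps are the proof of Proposition \ref{C0} and the proof of continuity in Lemma \ref{limit}.

Besides long time existence and basic properties of plurisubharmonic functions, we quote three general results, each stated where it is used. They are the description of the K\"ahler cone of a surface, the interior Evans-Krylov and Schauder estimates, and the first properties of Bedford-Taylor products. All three are also used in \cite{FLSW}.

Section \ref{sect:C0} contains the estimates, Section \ref{sect:proof} the proof of Theorem \ref{main}, and Section \ref{sect:q} two questions.

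\section{The $C^0$ Estimate}\label{sect:C0}

Replacing $\omega$ by $\omega/c$ and rescaling time, we arrange that $c=1$. Changing $\chi$ within its class, which shifts $\varphi$ by a fixed smooth function, we arrange that $\alpha:=\chi-\omega\ge0$. The flow now reads
\[
\dot\varphi=1-\tr_{\chi_\varphi}\omega .
\]
We have $[\alpha]^2=[\omega]^2>0$, and hence also $[\alpha]\cdot[\omega]>0$. Constants $C$ depend only on $X,\omega,\chi,\varphi_0$ and may change from line to line. The goal of this section is:

\begin{prop}\label{C0}
There is a constant $C$ such that $|\varphi|\le C$ on $X\times[0,\infty)$.
\end{prop}

We first set up the barrier. Let $\beta$ be a real $(1,1)$ class with $\beta^2>0$ and $\beta\cdot[\omega]>0$. By Buchdahl \cite{Bu} and Lamari \cite{La}, $\beta$ is K\"ahler if it is positive on every irreducible curve. In any case $\beta-[D]$ is K\"ahler for some effective real divisor $D$, possibly zero, whose components have negative self-intersection \cite[Proposition 4.5]{SW}.

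Take such a $D$ for $\beta=[\alpha]$. An irreducible curve $C_i$ with $[\alpha]\cdot C_i=0$ has $D\cdot C_i<0$, so it is a component of $D$. This proves the first assertion of Theorem \ref{main}. Put $E=\bigcup C_i$, which may be empty, and write $D=D_0+D_1$, where $D_0$ is the part supported on $E$. For small $\tau>0$ the class
\[
[\alpha]-\tau[D_0]=(1-\tau)[\alpha]+\tau([\alpha]-[D])+\tau[D_1]
\]
is K\"ahler. Indeed, the left side has positive square and is positive on $[\omega]$ and on the components of $D_1$, while the right side is positive on all other irreducible curves.

Write $\tau D_0=\sum a_iC_i$, with $a_i>0$. Choose defining sections $s_i$ of the $C_i$ and Hermitian metrics $h_i$ on their line bundles. By the $\partial\bar\partial$-lemma there are a constant $\kappa\in(0,1]$ and a function
\[
\rho=\sum a_i\log|s_i|^2_{h_i}+(\text{a smooth function}),\qquad\rho\le0,
\]
with $\alpha+dd^c\rho\ge\kappa\omega$ on $X\setminus E$. Because $\alpha\ge0$, it follows that
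\begin{equation}\label{barrier}
\chi+\ve\,dd^c\rho\ge(1+\kappa\ve)\,\omega\quad\text{on }X\setminus E,\qquad0<\ve\le1.
\end{equation}

Fix $T>0$. For $0<\ve\le1$ define
\[
m_\ve=\min_{X\times[0,T]}(\varphi-\ve\rho),\qquad w=\varphi-\ve\rho-m_\ve\ge0 .
\]
No constant below depends on $T$ or $\ve$. The next lemma is the second order estimate of \cite{W1,SW}, in which the use of $\rho$ goes back to Tsuji \cite{Ts}.

\begin{lem}\label{second}
We have $\chi_\varphi\ge C^{-1}\omega$. For each sufficiently large constant $A$ there is a constant $C$ such that
\begin{equation}\label{C2}
\tr_\omega\chi_\varphi\le\frac C\ve\,e^{Aw/\ve}\qquad\text{on }(X\setminus E)\times[0,T].
\end{equation}
\end{lem}

\begin{proof}
Let $g$ and $b$ be the matrices of $\omega$ and $\chi_\varphi$, and put $S=\tr_\omega\chi_\varphi$. We compute at a point, in normal coordinates for $g$ in which $b$ is diagonal with entries $\lambda_1\le\lambda_2$. The linearized operator of the flow is $\partial_t-L$, where $Lu=\sum\lambda_i^{-2}u_{i\bar i}$. Since $(\partial_t-L)\dot\varphi=0$, the maximum principle bounds $\dot\varphi=1-\sum\lambda_i^{-1}$. Thus $\lambda_i\ge C^{-1}$.

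Differentiating $\dot\varphi=1-\tr(b^{-1}g)$ and $S=\tr(g^{-1}b)$ twice gives
\begin{align*}
\partial_tS&\le\sum_{i,k}\frac{\partial_k\partial_{\bar k}b_{i\bar i}}{\lambda_i^2}-\sum_{i,j,k}\frac{|\partial_kb_{i\bar j}|^2+|\partial_kb_{j\bar i}|^2}{\lambda_i^2\lambda_j}+C,\\
LS&\ge\sum_{i,k}\frac{\partial_i\partial_{\bar i}b_{k\bar k}}{\lambda_i^2}-CS,
\end{align*}
where the terms with $C$ come from the curvature of $g$. As $\chi_\varphi$ is closed, the two fourth order sums agree, and
\[
|\partial_iS|^2=\Big|\sum_j\partial_jb_{i\bar j}\Big|^2\le S\sum_j\frac{|\partial_jb_{i\bar j}|^2}{\lambda_j}.
\]
Hence, for a uniform constant $C_0$,
\[
(\partial_t-L)\log S=\frac{(\partial_t-L)S}{S}+\sum_i\frac{|\partial_iS|^2}{\lambda_i^2S^2}\le C_0 .
\]
Next we use (\ref{barrier}), complete the square in $1/\lambda_1$, and use $\lambda_2\ge S/2$:
\[
(\partial_t-L)w\ge1-\sum_i\frac2{\lambda_i}+\sum_i\frac{1+\kappa\ve}{\lambda_i^2}
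\ge1-\frac1{1+\kappa\ve}-\frac2{\lambda_2}\ge\frac{\kappa\ve}2-\frac4S .
\]
If $A\ge2(C_0+1)/\kappa$, then $Q=\log S-Aw/\ve$ therefore satisfies
\[
(\partial_t-L)Q\le-1+\frac{4A}{\ve S}.
\]
Since $Q\to-\infty$ along $E$, it has a maximum on $(X\setminus E)\times[0,T]$. At that point either $t=0$ and $S\le C$, or $S\le4A/\ve$. As $w\ge0$, in both cases $\max Q\le\log(C/\ve)$.
\end{proof}

We fix $A\ge1$ as in the lemma, with $Aa_i\ge2$ for all $i$. Then $e^{A\rho}\in C^2(X)$.

Write $\avg_B$ for the Euclidean average over a coordinate ball $B$, and $\Delta$ for the Euclidean Laplacian. The mean value inequality, applied to $u(z)+K|z-x|^2/8$ with $K\ge0$, gives
\begin{equation}\label{mv}
\Delta u\ge-K\ \text{ on }B(x,r)\quad\Longrightarrow\quad u(x)\le\avg_{B(x,r)}u+Kr^2 .
\end{equation}
We also recall two standard facts. First, Green's formula for the metric $\chi$ gives
\begin{equation}\label{L1}
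\int_X(\sup_X\varphi-\varphi)\,\chi^2\le C\qquad\text{for all }\varphi\in\mathcal P_\chi .
\end{equation}
Second, the functional
\[
\mathcal I(\varphi)=\frac13\int_X\varphi\,(\chi^2+\chi\wedge\chi_\varphi+\chi_\varphi^2)
\]
is constant along the flow, since its derivative is $\int_X\dot\varphi\,\chi_\varphi^2=0$. It is the integral of $\varphi$ against a positive measure of mass $[\chi]^2$, so
\begin{equation}\label{sup}
\sup_X\varphi(t)\ge-C\qquad\text{for all }t.
\end{equation}

\begin{proof}[Proof of Proposition \ref{C0}]
Given $\ve$, choose $(x_0,t_0)\in X\times[0,T]$ where $w=0$, and work at time $t_0$. The function $f=e^{-Aw/\ve}$ is $C^2$ on $X$, with $0\le f\le1=f(x_0)$. On $X\setminus E$ we have $dd^cw\le\chi_\varphi$ by (\ref{barrier}), so (\ref{C2}) gives
\[
dd^cf\ge-\frac A\ve\,f\,dd^cw\ge-\frac A\ve\,f\,\chi_\varphi\ge-\frac C{\ve^2}\,\omega .
\]
By continuity this lower bound holds on $X$. Let $B$ be the ball of radius $\sigma\ve$ about $x_0$ in a chart of a fixed finite atlas. If the uniform constant $\sigma>0$ is small, then (\ref{mv}) gives $\avg_Bf\ge1/2$. Consequently, for any constant $\mu$ and any function $q\ge0$,
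\begin{equation}\label{key}
\mu\le w+q\ \text{ on }B\setminus E\quad\Longrightarrow\quad\mu\le2\ve+2\avg_Bq .
\end{equation}
To see this, multiply by $f$ and average, using $wf\le\ve$ and $f\le1$.

We apply (\ref{key}) twice. For $\ve=1$, since $\rho\le0$,
\[
\sup_X\varphi-m_1\le w+(\sup_X\varphi-\varphi).
\]
With (\ref{L1}) and (\ref{sup}) this yields $m_1\ge-C$. For $\ve\le1/2$, the definition of $m_{2\ve}$ gives
\[
m_{2\ve}-m_\ve\le w+\ve|\rho| .
\]
The poles of $\rho$ are logarithmic, so $\rho\in L^8(X)$. The volume of $B$ is comparable to $\ve^4$, so $\avg_B|\rho|\le C\ve^{-1/2}$ by H\"older's inequality. Thus
\[
m_{2\ve}-m_\ve\le C\sqrt\ve .
\]
Summing over $\ve=2^{-1},\dots,2^{-k}$, we get $\varphi-2^{-k}\rho\ge m_{2^{-k}}\ge-C$ on $X\times[0,T]$. Letting $k\to\infty$, we conclude that $\varphi\ge-C$ off $E$, hence on $X$, for all time.

For the upper bound, $\varphi+C\ge0$ implies $\frac13\int_X(\varphi+C)\chi^2\le\mathcal I(\varphi_0)+C[\chi]^2$. Now (\ref{L1}) bounds $\sup_X\varphi$.
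\end{proof}

The remaining estimates follow in the usual way.

\begin{prop}\label{higher}
We have $C^{-1}\omega\le\chi_\varphi\le Ce^{-A\rho}\omega$ on $(X\setminus E)\times[0,\infty)$. For each compact $K\subset X\setminus E$, all space and time derivatives of $\varphi$ are bounded on $K\times[1,\infty)$.
\end{prop}

\begin{proof}
The inequalities are Lemma \ref{second} with $\ve=1$, since then $w\le C-\rho$. In local coordinates the flow can be written
\[
\dot\varphi=1+\min_P\tr\big((PbP-2P)g\big),\qquad b=(\chi_{i\bar j}+\varphi_{i\bar j}),
\]
where the minimum over Hermitian matrices $P$ is attained at $P=b^{-1}$. Near $K$ we may thus restrict $P$ to a fixed compact set of positive matrices. This is a uniformly parabolic Bellman equation with smooth coefficients. For such an equation the Evans-Krylov theorem \cite{E,Kr} bounds an interior parabolic $C^{2,\gamma}$ norm, for some $\gamma>0$, in terms of the coefficients and $\sup|\varphi|$. The interior Schauder estimates, applied to the derivatives of (\ref{flow}), then bound all higher derivatives.
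\end{proof}

\section{Proof of the Main Theorem}\label{sect:proof}

We keep the normalizations of Section \ref{sect:C0}, and write $\alpha_v=\alpha+dd^cv$. We use the following basic facts \cite{BT,GZ}. A bounded plurisubharmonic function on the complement of a curve extends plurisubharmonically across it. The wedge product of two closed positive $(1,1)$ currents on $X$ with bounded local potentials is a positive measure. Its mass is the product of the two classes, it does not charge curves, and one may integrate by parts as for smooth potentials.

We first study the possible limits of the flow.

\begin{lem}\label{limit}
Let $\psi$ be a bounded smooth function on $X\setminus E$ with
\[
0<\chi_\psi\le Ce^{-A\rho}\omega,\qquad\tr_{\chi_\psi}\omega=1 .
\]
Then $\psi$ extends to a continuous solution of (\ref{crit}) on $X$, and every solution of (\ref{crit}) differs from $\psi$ by a constant.
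\end{lem}

\begin{proof}
The hypotheses give $\alpha_\psi>0$ and $\alpha_\psi^2=\omega^2$ on $X\setminus E$. So $\psi$ extends to a bounded $\alpha$-plurisubharmonic function on $X$. It solves (\ref{crit}) because $\alpha_\psi^2$ does not charge $E$.

\emph{Uniqueness.} If $v$ is another solution and $u=v-\psi$, then
\[
0=\int_Xu\,(\alpha_\psi^2-\alpha_v^2)=\int_Xdu\wedge d^cu\wedge(\alpha_\psi+\alpha_v)\ge\int_{X\setminus E}du\wedge d^cu\wedge\alpha_\psi .
\]
Since $\alpha_\psi$ is a K\"ahler metric on the connected set $X\setminus E$, we get $v=\psi+\text{const}$ almost everywhere. Both sides are quasi-plurisubharmonic, so this holds everywhere.

\emph{Continuity.} The pullback of $\alpha$ to the normalization of $C_i$ is semipositive with integral zero, so it vanishes. The pullback of $\psi$ is then subharmonic on a compact Riemann surface, so $\psi$ is constant on $C_i$ (compare \cite{DZZ}). In particular $\psi|_E$ is continuous.

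Fix $x_0\in E$ and a chart around it. Let $u$ be the sum of $\psi$ and a smooth local potential for $\chi$. Then $u$ is plurisubharmonic and $u|_E$ is continuous. By Weierstrass preparation, each $|s_i|_{h_i}$ is bounded below near $x_0$ by a multiple of a power of the distance to $C_i$. Hence, for some $p\ge2$,
\begin{equation}\label{poly}
\Delta u\le C\dist(\cdot,E)^{-p}\qquad\text{near }x_0,\text{ off }E.
\end{equation}

It remains to show that $u(x)\to u(x_0)$ as $x\to x_0$ with $x\notin E$. Let $y\in E$ be a point nearest to $x$, and put
\[
\delta=|x-y|,\qquad\eta=\sup_{B(x,\sqrt\delta)}u,\qquad G(r)=\avg_{B(x,r)}(\eta-u)\quad(0<r\le\sqrt\delta).
\]
We have $\eta\ge u(y)\to u(x_0)$, so $\eta\to u(x_0)$ by upper semicontinuity. For small $\delta$ we have $B(x,\delta)\subset B(y,2\delta)\subset B(x,\sqrt\delta)$, and the mean value inequality at $y$ gives
\[
G(\delta)\le16\avg_{B(y,2\delta)}(\eta-u)\le16\,(\eta-u(y))\longrightarrow0 .
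\]
Ball averages of a plurisubharmonic function are convex in $\log r$. So $G$ is concave in $\log r$, and it is nonnegative. Comparing the radii $\delta^p<\delta<\sqrt\delta$ gives $G(\delta^p)\le(2p-1)G(\delta)$. Finally, $\Delta u\le C\delta^{-p}$ on $B(x,\delta^p)$ by (\ref{poly}), so (\ref{mv}) applied to $\eta-u$ gives
\[
0\le\eta-u(x)\le G(\delta^p)+C\delta^p\longrightarrow0 .
\]
Therefore $u(x)\to u(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider Chen's functional \cite{Ch1}
\[
J(\varphi)=\int_X\varphi\,(\chi+\chi_\varphi)\wedge\omega .
\]
Since $2\chi_\varphi\wedge\omega=(1-\dot\varphi)\chi_\varphi^2$ and $\int_X\dot\varphi\,\chi_\varphi^2=0$,
\[
\frac d{dt}J(\varphi)=2\int_X\dot\varphi\,\chi_\varphi\wedge\omega=-\int_X\dot\varphi^2\chi_\varphi^2 .
\]
By Proposition \ref{C0}, $J(\varphi(t))$ is bounded, so it decreases to a finite limit $J_\infty$. As $\chi_\varphi\ge C^{-1}\omega$, it follows that $\int_0^\infty\!\int_X\dot\varphi^2\omega^2\,dt<\infty$. By Proposition \ref{higher}, $\dot\varphi$ is uniformly continuous on $K\times[1,\infty)$ for each compact $K\subset X\setminus E$. Hence $\dot\varphi\to0$ on $X\setminus E$.

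Again by Proposition \ref{higher}, every sequence of times tending to infinity has a subsequence $t_j$ along which $\varphi(t_j)$ converges in $C^\infty_{\mathrm{loc}}(X\setminus E)$. The limit $\psi$ satisfies the hypotheses of Lemma \ref{limit}. So it is a continuous solution of (\ref{crit}), unique up to a constant. We need only show that the constant does not depend on the sequence.

The densities of the positive measures $(\chi+\chi_{\varphi(t_j)})\wedge\omega$ converge almost everywhere to that of $(\chi+\chi_\psi)\wedge\omega$. All these densities have integral $2[\chi]\cdot[\omega]$, because the last measure does not charge $E$. By Scheff\'e's lemma they converge in $L^1$. The $\varphi(t_j)$ are uniformly bounded and converge almost everywhere, so $J(\psi)=\lim J(\varphi(t_j))=J_\infty$. Since $J(\psi+a)=J(\psi)+2a[\chi]\cdot[\omega]$ for constants $a$, this determines $\psi$. Thus $\varphi(t)$ converges to $\varphi_\infty:=\psi$.
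\end{proof}

\begin{rem}\label{branch}
The statement in \cite{FLSW} displays only the condition $\chi_v\ge0$, while its uniqueness proof uses $\chi_v\ge\omega$, as ours does. The stronger inequality is automatic if the bounded function $v$ satisfies (\ref{crit}) with $\chi_v\ge0$ and is smooth off finitely many curves. Indeed, off the curves the eigenvalues of $\chi_v$ satisfy $\lambda_1\lambda_2=\lambda_1+\lambda_2$, so both vanish or both exceed $1$. By connectedness one alternative holds throughout, and $\int_X\chi_v\wedge\omega>0$ excludes the first.

For arbitrary continuous $v$ the inequality must be part of the definition, or uniqueness fails. Take a flat torus with $\omega=dd^c|z|^2$ and $\chi=2\omega$. For small $r$ let $v=2\max(r^2-|z|^2,0)$, extended by zero. Near the ball $\{|z|\le r\}$ we have $\chi_v=2dd^c\max(|z|^2,r^2)\ge0$. The measure $\chi_v^2-2\chi_v\wedge\omega$ is supported on $\{|z|=r\}$, is $U(2)$-invariant and has total mass zero, so it vanishes. Thus both $v$ and $0$ satisfy the equality (\ref{crit}).
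\end{rem}

\section{Further questions}\label{sect:q}

\begin{question}
The continuity argument in Lemma \ref{limit} needs only a polynomial bound for the Laplacian and the continuity of $\psi|_E$. In higher dimensions, is the bounded solution of \cite{FZ} continuous when restricted to the destabilizing divisors?
\end{question}

\begin{question}
Our proof gives no rate of convergence. When $E$ is empty the rate is exponential \cite{W1}. What is it on compact subsets of $X\setminus E$ when $E$ is not empty?
\end{question}

\end{document}
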